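# Invariants, Variants, or Ordinals: Classification of [In]Correctness Transformational Program Logics by the Induction They Require

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the induction principle needed by every program logic whose theory is a first-order property of the natural relational semantics. This covers Hoare logic, total correctness, the incorrectness logics, and first-order hyperproperties with any quantifier alternation. Exactly three cases occur: invariants suffice, natural-number variants are necessary and sufficient, or no ordinal bounds the variants needed. We characterize each case by closure properties of the theory, and compute a sound and complete rule for it. We also characterize the logics that remain complete, in Cook's sense, when invariants and well-founded relations must be first-order definable. Total correctness is among them and incorrectness logic is not, even over a decidable structure in which the transformers of all programs are definable.

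**Keywords:** program logic, incorrectness, termination, hyperproperty, invariant, variant, relative completeness.

## 1 Introduction

A transformational logic has a theory, which says what statements about inputs, outputs and divergence are true. It also has a proof system, which reduces these statements to facts about single steps. Cousot [10] obtains the theory by abstracting the relational semantics, and calculates the proof system once a fixpoint induction principle has been chosen. He therefore compares logics in two ways: by their abstraction and by their induction principle. His taxonomy deals with the first. We deal with the second, and show that the theory determines how much induction is needed.

### 1.1 The Logic-by-Logic Approach

Each logic has received its own loop rule. Hoare logic uses invariants. Incorrectness logic uses assertions indexed by natural numbers [14, 21]. Total correctness under unbounded nondeterminism uses ordinals [4]. A completeness proof shows that the chosen principle suffices, but necessity has mainly been studied for termination [3, 4]. The designer of a new logic, and in particular of a hyper logic [12, 13], has no general criterion.

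A second question arises when assertions are formulas. Cook [9] proved that Hoare logic stays complete if the transformers are definable. It is natural to expect the same for the other logics, as the discussion of related work in [10] suggests.

### 1.2 The Classification Approach

We treat all first-order theories at once, against all proof methods with first-order verification conditions. The methods need not be structural or effective, and may use auxiliary predicates and auxiliary data. There are three results.

1. **A trichotomy** (Th. II.1.2). A logic needs no variant, natural-number variants, or variants of unbounded ordinal height. Two closure properties of its theory decide which.
2. **The exact scope of Cook's theorem** (Th. II.3.2). A third closure property characterizes the logics that are complete with definable invariants and definable well-founded relations.
3. **Cook's theorem fails for incorrectness** (Th. II.4.1). This happens for a single loop, over a decidable structure that is expressive for every program.

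### 1.3 The Structure of the Paper

Part I defines the theories and the closure properties, and places the usual logics. Part II designs the proof rules and states the matching impossibility results. The symbol Ⓐ refers to a proof in the appendix, which also discusses related work.

# Part I: Classification of the Theories of Logics

## I.1 Natural Relational Semantics

### I.1.1 Programs

Programs are written over a finite many-sorted signature $\tau$:

`S ::= skip | v = e | v = ? | S;S | if (B) S else S | while (B) S | break`

Here `e` is a term, `B` is quantifier-free, and `v = ?` assigns any value of the sort of `v`. This is the language of [10], with choice over an arbitrary sort in place of an integer interval. One variable `x`, of sort $\Sigma$, is observable. The others are local and start with arbitrary values. The rules of Part II apply unchanged if `x` is a tuple.

A *configuration* $c$ is a tuple of values tagged with a control point. A formula on tagged tuples means a finite family of formulas, one for each choice of tags. Thus the following are first-order:

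- $\mathrm{ini}(a,c)$, saying that $c$ is initial with $x(c)=a$;
- the step relation $c\to c'$;
- $\mathrm{fin}(c)$, saying that $c$ is final.

A configuration has a successor if and only if it is not final.

In a $\tau$-structure $M$, write $\mathrm{Reach}(c,b)$ if some run from $c$ terminates with output $b$. Write $\mathrm{Div}(c)$ if some run from $c$ is infinite. Define

$$R(a,b)\triangleq\exists c.\ \mathrm{ini}(a,c)\wedge\mathrm{Reach}(c,b),\qquad D(a)\triangleq\exists c.\ \mathrm{ini}(a,c)\wedge \mathrm{Div}(c).$$

The natural relational semantics is $R\cup(D\times\{\bot\})$. It is *total*, that is, $\mathrm{dom}(R)\cup D=\Sigma$.

### I.1.2 A Universal Loop

The lower bounds of Th. II.1.2 and II.3.2 use one program:

`G ≜ y = in(x); while (B(y)) { z = ?; y = next(y,z) }; x = out(y)`

It walks from $\mathrm{in}(x)$ in the graph whose edges are $y\Rightarrow\mathrm{next}(y,z)$ for $y\in B$, until it meets a sink. Every directed graph arises in this way. Let $B$ be the set of non-sinks. For $y\in B$, let $\mathrm{next}(y,z)$ be $z$ if $y\Rightarrow z$, and a fixed default successor of $y$ otherwise. On sinks, let $\mathrm{next}(y,z)=y$. We therefore describe structures for `G` by their graphs.

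## I.2 Theories as First-Order Abstractions

Fix finitely many relation symbols on $\Sigma$, called *parameters*. Examples are a precondition $P$, a postcondition $Q$, and an indistinguishability relation $L$.

A *behavior* is a total pair $(R,D)$ on a set $\Sigma$ that interprets the parameters. A *specification* $\Phi$ is a first-order sentence in $R$, $D$ and the parameters. We write $\Phi(R,D)$ when it holds.

An *instance* is a program with a structure whose signature includes the parameters. It is *true* if its behavior satisfies $\Phi$. The true instances form the theory of the logic.

The assertional logics of [10] have this form, as do their negations and combinations. So does every hyperproperty stated by quantifying over the inputs and outputs of executions.

## I.3 Three Closure Properties

For $R'\subseteq R$, put $D[R']\triangleq D\cup\mathrm{dom}(R\setminus R')$. Then $(R',D[R'])$ is a behavior. It is what one observes if the runs producing the missing pairs are too slow to wait for.

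**Definition I.3.1.** A specification $\Phi$ has each of the following properties if the stated condition holds for every behavior with $\Phi(R,D)$.

- It is *tolerant* if $\Phi(R,D')$ holds for every $D'\supseteq D$.
- It is *stable* if, for every chain $R_0\subseteq R_1\subseteq\cdots$ with union $R$, we have $\Phi(R_n,D[R_n])$ for some $n$.
- It is *anchored* if there is a finite $F\subseteq R$ such that $\Phi(R',D)$ holds whenever $F\subseteq R'\subseteq R$ and $\mathrm{dom}(R\setminus R')\subseteq D$. Such an $F$ is an *anchor*.

Stability says that the *negation* of $\Phi$ passes to limits. Scott induction asks this of the property itself.

## I.4 The Taxonomy of Logics by Their Induction Principles

Part II shows that no variant is needed exactly when $\Phi$ is tolerant and stable, and that natural numbers suffice exactly when $\Phi$ is tolerant. It also shows that Cook completeness holds exactly when $\Phi$ is anchored. This gives the following table, where free variables are universally quantified.

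| | Logic | $\Phi$ | Variants | Cook complete |
|---|---|---|---|---|
| 1 | Partial correctness | $P(a)\wedge R(a,b)\Rightarrow Q(b)$ | none | yes |
| 2 | Hoare incorrectness | $\exists ab.\,P(a)\wedge R(a,b)\wedge\neg Q(b)$ | none | yes |
| 3 | Accessibility or nontermination | $P(a)\Rightarrow D(a)\vee\exists b.\,R(a,b)\wedge Q(b)$ | none | yes |
| 4 | Noninterference | $L(a,a')\wedge R(a,b)\wedge R(a',b')\Rightarrow L(b,b')$ | none | yes |
| 5 | Incorrectness [14, 21] | $Q(b)\Rightarrow\exists a.\,P(a)\wedge R(a,b)$ | $\omega$ | no |
| 6 | Sufficient incorrectness [5] | $P(a)\Rightarrow\exists b.\,R(a,b)\wedge Q(b)$ | $\omega$ | no |
| 7 | Possibilistic noninterference | $L(a,a')\wedge R(a,b)\Rightarrow\exists b'.\,R(a',b')\wedge L(b,b')$ | $\omega$ | no |
| 8 | Total correctness | $P(a)\Rightarrow\neg D(a)\wedge(R(a,b)\Rightarrow Q(b))$ | unbounded | yes |
| 9 | Equi-termination | $L(a,a')\wedge D(a)\Rightarrow D(a')$ | unbounded | yes |

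Rows 1–7 are tolerant. Rows 1 and 4 survive any shrinking of $R$, and row 2 is witnessed by one pair. In row 3, an input that loses its witness is divergent. So rows 1–4 are stable and anchored.

Rows 5–7 hold when $P=Q=D=\Sigma=\mathbb N$, $L=\Sigma^2$ and $R$ is the identity. They then fail for every finite nonempty $R'\subseteq R$, so they are neither stable nor anchored.

Rows 8 and 9 have the empty anchor, but one more divergent input can falsify them.

**Example I.4.1.** Let $\Phi$ say that the number of inputs without an output is not exactly one. It is tolerant. It is stable, since a decreasing chain of singletons has a singleton as its intersection. It is not anchored: in the behavior just described, remove one pair outside $F$. So $\Phi$ has a complete logic without variants, although it cannot in general be proved by bounding $R$ from above and exhibiting finitely many runs. ∎

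# Part II: Design and Limits of the Proof Methods of Logics

## II.1 Proof Methods

**Definition II.1.1.** A *proof method* assigns to each signature and program a set of first-order sentences, its *verification conditions*. These may use auxiliary sorts, relations and functions from a fixed countable supply. A *proof* of an instance is an expansion of its structure that satisfies one verification condition. There are three kinds of methods.

- In a *0-method*, the expansion is unrestricted.
- In a *$\kappa$-method*, for an infinite ordinal $\kappa$, a distinguished sort $(\mathbb W,<)$ must be interpreted as $\kappa$.
- In an *$\infty$-method*, $(\mathbb W,<)$ may be any well-order.

A method is *sound* if every instance with a proof is true, and *complete* if every true instance has a proof.

A finite Hoare-style derivation yields a verification condition: treat its assertions as auxiliary relations and conjoin its side conditions. A family of assertions indexed by $\mathbb N$ is a relation with one argument in $\mathbb W=\omega$. Soundness is required over all structures, as it is for the rules of [9, 10], which do not depend on the meaning of expressions.

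**Theorem II.1.2 (Trichotomy).** *Let $\Phi$ be a specification.*

1. *$\Phi$ has a sound and complete 0-method if and only if it is tolerant and stable.*
2. *For every infinite ordinal $\kappa$, $\Phi$ has a sound and complete $\kappa$-method if and only if it is tolerant.*
3. *$\Phi$ has a sound and complete $\infty$-method.*

*Whenever such a method exists, one can be computed from $\Phi$.*

In particular, no logic needs an intermediate bound such as $\omega^2$ or $\varepsilon_0$. The next section constructs the methods. The impossibility results are proved in Appendix B. Ⓐ

## II.2 Calculational Design of Proof Rules

### II.2.1 Clocked Invariants

A *clock* is a linear order $T$ with least element $0$ and an immediate successor function $t\mapsto t+1$, in which every nonzero element is a successor. These axioms are first-order, so a clock need not be well-founded. The rules use relations $I$ and $J$ and a function $\nu$ into $\mathbb W$, with the following premises.

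$$\begin{aligned}
\text{(I)}\quad & I(0,c,b)\Leftrightarrow \mathrm{fin}(c)\wedge x(c)=b\\
& I(t+1,c,b)\Leftrightarrow I(0,c,b)\vee\exists c'.\ c\to c'\wedge I(t,c',b)\\
\text{(J)}\quad & J(c)\Rightarrow\exists c'.\ c\to c'\wedge J(c')\\
\text{(V)}\quad & \neg J(c)\wedge c\to c'\Rightarrow\neg J(c')\wedge\nu(c')<\nu(c)
\end{aligned}$$

Define

$$\hat R_t(a,b)\triangleq\exists c.\,\mathrm{ini}(a,c)\wedge I(t,c,b),\qquad \hat R\triangleq\bigcup_{t\in T}\hat R_t,\qquad \hat D(a)\triangleq\exists c.\,\mathrm{ini}(a,c)\wedge J(c).$$

**Lemma II.2.1.** *Assume (I) and (J) over any clock. Then $\bigcup_{n\in\mathbb N}\hat R_n=R$ and $\hat D\cup\mathrm{dom}(\hat R\setminus R)\subseteq D$. If also (V) holds and $\mathbb W$ is well-ordered, then $\hat D=D$.* Ⓐ

### II.2.2 From Closure Properties to First-Order Premises

Stability and anchoring quantify over relations. The next lemma replaces them by first-order premises.

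Consider structures with the parameters, a sort $(T,<)$, relations $R_t(a,b)$ for $t\in T$, and a set $D$. For $X\subseteq T$, put $R_X\triangleq\bigcup_{t\in X}R_t$ and $D_X\triangleq D\cup\mathrm{dom}(R_T\setminus R_X)$.

**Lemma II.2.2 (Finite premises).** Ⓐ

*(a) If $\Phi$ is stable, there is a first-order formula $\chi(t)$ with these properties.*

- *If $<$ is linear and $(R_T,D)$ is a behavior satisfying $\Phi$, then $\chi(t)$ holds for some $t$.*
- *In every structure, $\chi(t)$ implies $\Phi(R_X,D_X)$ for every initial segment $X$ containing $t$.*

*(b) If every countable behavior satisfying $\Phi$ has an anchor, there are finitely many first-order formulas $\chi_j(\bar a,\bar b)$ in $R$, $D$ and the parameters with these properties.*

- *Every behavior satisfying $\Phi$ has a tuple satisfying some $\chi_j$.*
- *In every structure, $\chi_j(\bar a,\bar b)$ implies that the pairs $(a_i,b_i)$ form an anchor.*

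*The formulas can be computed from $\Phi$.*

### II.2.3 The Three Rules

Each rule has the premises that $T$ is a clock, that (I) and (J) hold, and that $(\hat R,\hat D)$ is total. The remaining premises are as follows.

- **Rule 0.** For one numeral $n$, the formula $\chi(n)$ holds of $(\hat R_t)_{t\in T}$ and $\hat D$.
- **Rule $\omega$.** $T$ consists of the elements of $\mathbb W$ below the first limit, and $\Phi(\hat R,\hat D)$ holds.
- **Rule $\infty$.** The premises of Rule $\omega$ and (V) hold, and $\mathbb W$ has no greatest element.

**Theorem II.2.3.** *Rule 0 is sound and complete for tolerant stable specifications. Rule $\omega$ is a sound and complete $\kappa$-method for tolerant specifications, for every infinite $\kappa$. Rule $\infty$ is sound and complete for all specifications.* Ⓐ

Rule 0 never assumes that its clock is the natural numbers. Its premise makes the conclusion hold wherever the standard part of the clock happens to end.

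**Remark II.2.4.** Premise (J) says that $J$ is a recurrent set [16]. Its direction matters. The converse inclusion, printed in the nontermination rule of [10, Application II], is satisfied for every loop by the set of all states. ∎

## II.3 Logics with Definable Assertions

We now require assertions to be formulas of the given structure. Well-foundedness remains available as a side condition.

**Definition II.3.1.** A *definable method* assigns to each signature $\tau$ and program a set of lists $(\theta,\psi_1,\dots,\psi_m)$. Here $\theta$ is a $\tau$-sentence and each $\psi_i$ is a $\tau$-formula defining a binary relation on tagged tuples. The list is a *proof* in $M$ if $M\models\theta$ and no $\psi_i$ has an infinite chain in $M$.

The method is *Cook complete* if every true instance in which Reach and Div are first-order definable has a proof.

This includes variants into any well-founded order interpreted in $M$.

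**Theorem II.3.2 (Scope of Cook's theorem).** *A specification has a sound and Cook complete definable method if and only if it is anchored.* Ⓐ

One rule serves for all anchored specifications. It asks for formulas $K(c,b)$ and $J(c)$, and for a number $\ell$. Put $\hat K(a,b)\triangleq\exists c.\,\mathrm{ini}(a,c)\wedge K(c,b)$. The premises are:

1. $\mathrm{fin}(c)\wedge x(c)=b\Rightarrow K(c,b)$, and $c\to c'\wedge K(c',b)\Rightarrow K(c,b)$.
2. (J) holds, the complement of $J$ is closed under $\to$, and $\to$ has no infinite chain in that complement.
3. $\neg J(c)\wedge K(c,b)\Rightarrow(\mathrm{fin}(c)\wedge x(c)=b)\vee\exists c'.\ c\to c'\wedge K(c',b)$.
4. Some tuple $\bar a,\bar b$ satisfies some $\chi_j$ in $(\hat K,\hat D)$, and each $a_i$ has a run of length at most $\ell$ with output $b_i$.

So Park induction, coinduction, one termination argument and finitely many test runs suffice for every logic that has a Cook complete method at all.

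## II.4 Application: Incorrectness Logic Is Not Cook Complete

The structures that refute Cook completeness in Th. II.3.2 are built to be expressive for one program. For incorrectness logic, assuming expressiveness for all programs does not help. Consider

`Walk ≜ z = ?; while (E(x,z)) { x = z; z = ? }`

In an undirected graph without loops, `Walk` can output exactly the vertices connected to its input.

**Theorem II.4.1.** *There is a countable connected graph $M=(\mathbb U,E,o)$, with a distinguished vertex $o$, such that:*

1. *the first-order theory of $M$ is decidable;*
2. *for every program, Reach and Div are first-order definable in $M$;*
3. *the incorrectness triple $[x=o]\ \mathtt{Walk}\ [\mathsf{true}]$ is true in $M$, but no sound definable method proves it.*

*The same holds for the sufficient incorrectness triple $\langle\mathsf{true}\rangle\ \mathtt{Walk}\ \langle x=o\rangle$, and for possibilistic noninterference with $L(a,a')\triangleq(a=o\Leftrightarrow a'=o)$.* Ⓐ

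By Th. II.3.2, every true partial or total correctness triple over $M$ does have a definable proof. Appendix D shows that all definable proofs transfer to a disconnected graph. Hence the incorrectness triple does not follow even from all the true correctness triples of $M$, for all auxiliary programs.

**Remark II.4.2.** The backward variant rule of [21] and the indexed rule of [10] need the number of iterations to be available in assertions. This holds in arithmetical structures [17]. Th. II.4.1 shows that it does not follow from the definability of transformers. ∎

## II.5 Conclusion

For first-order properties of the relational semantics, tolerance and stability determine the induction principle a logic needs. Anchoring determines whether Cook's theorem extends to it. The two questions are different: total correctness needs the highest variants but is Cook complete, while incorrectness needs only natural numbers and is not.

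The classification does not cover properties of whole traces, or rules whose side conditions quantify over sets of states. Its lower bounds use unbounded nondeterminism and soundness over all structures. We have not determined the classification for bounded nondeterminism.

# Appendix

## A Proofs for the Design of Proof Rules

### A.1 Proof of Lemma II.2.1

By induction on $n\in\mathbb N$, $I(n,c,b)$ holds exactly when a run from $c$ outputs $b$ within $n$ steps. This gives the first claim.

By (J), every configuration in $J$ starts an infinite run, so $\hat D\subseteq D$.

Fix $b$ and consider the set $\{c\mid\exists t.\,I(t,c,b)\wedge\neg\mathrm{Reach}(c,b)\}$. For $c$ in this set, $I(0,c,b)$ is false, so $t=t'+1$ for some $t'$. By (I), some successor $c'$ satisfies $I(t',c',b)$, and $\neg\mathrm{Reach}(c',b)$ because $\neg\mathrm{Reach}(c,b)$. So every member of the set has a successor in the set, and diverges. Hence $\mathrm{dom}(\hat R\setminus R)\subseteq D$.

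Under (V), an infinite run starting outside $J$ would give a descending sequence in $\mathbb W$. Hence $D\subseteq\hat D$. ∎

### A.2 Proof of Lemma II.2.2

A $\Sigma^1_1$ formula is a first-order formula preceded by existential quantifiers over relations. We use the theorem of Barwise and Schlipf [6]. Every countable structure in a finite signature has a countable *resplendent* elementary extension $N$. This means that a $\Sigma^1_1$ formula with parameters in $N$ holds in $N$ whenever it holds in some elementary extension of $N$.

**Claim.** Let $\sigma$ be a sentence and let $\beta_k(\bar u)$, for $k\in\mathbb N$, be $\Sigma^1_1$ formulas over the same finite signature. Suppose that in each countable model of $\sigma$, some tuple falsifies some $\beta_k$. Then there are finitely many first-order $\chi_j(\bar u)$ such that $\sigma\models\bigvee_j\exists\bar u\,\chi_j$, and each $\chi_j$ implies some $\neg\beta_k$ in all structures.

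*Proof.* Let $\Theta$ be the set of first-order formulas that imply some $\neg\beta_k$ in all structures. Suppose the conclusion fails. By compactness, $\{\sigma\}\cup\{\forall\bar u\,\neg\theta\mid\theta\in\Theta\}$ has a model, hence a countable resplendent model $N$.

Some $\beta_k(\bar p)$ is false in $N$, and therefore in all its elementary extensions. So the elementary diagram of $N$ is inconsistent with the first-order matrix of $\beta_k(\bar p)$. By compactness, one formula $\theta(\bar p,\bar q)$ true in $N$ is inconsistent with that matrix. Then $\exists\bar v\,\theta(\bar u,\bar v)$ belongs to $\Theta$ and holds of $\bar p$, a contradiction. ∎

For (a), let $\sigma$ say that $<$ is linear and that $(R_T,D)$ is a behavior satisfying $\Phi$. Let $\beta(t)$ say that some initial segment $X\ni t$ has $\neg\Phi(R_X,D_X)$.

Suppose $\beta$ holds throughout a countable model of $\sigma$. Enumerate $T$ as $t_0,t_1,\dots$, and choose a witness $X_i$ for each $t_i$. Initial segments are linearly ordered by inclusion, so we may let $Y_n$ be the largest of $X_0,\dots,X_n$. The relations $R_{Y_n}$ increase to $R_T$, and every $(R_{Y_n},D_{Y_n})$ falsifies $\Phi$. This contradicts stability. So the Claim applies, and we take $\chi\triangleq\bigvee_j\chi_j$.

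For (b), let $\sigma$ say that $(R,D)$ is a behavior satisfying $\Phi$. Let $\beta_k$ say that $k$ given pairs do not form an anchor. This is $\Sigma^1_1$, and the Claim applies.

In both cases the required properties are first-order validities, with a fresh symbol for $X$ or $R'$. Enumerating formulas and proofs therefore finds the formulas. ∎

### A.3 Proof of Theorem II.2.3

*Soundness of Rule 0.* The numerals form an initial segment $X$ of the clock, and $n\in X$. We calculate:

$$\begin{aligned}
&\chi(n)\\
\Rightarrow\ &\Phi\big(\hat R_X,\ \hat D\cup\mathrm{dom}(\hat R\setminus\hat R_X)\big)&&\text{by Lem. II.2.2(a)}\\
\Leftrightarrow\ &\Phi\big(R,\ \hat D\cup\mathrm{dom}(\hat R\setminus R)\big)&&\text{since }\hat R_X=R\text{ by Lem. II.2.1}\\
\Rightarrow\ &\Phi(R,D)&&\text{by Lem. II.2.1 and tolerance.}
\end{aligned}$$

Tolerance applies because the pair in the third line is total, as $(\hat R,\hat D)$ is.

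*Soundness of the other rules.* Here $T$ is $\mathbb N$, so $\hat R=R$. For Rule $\omega$, use $\hat D\subseteq D$ and tolerance. For Rule $\infty$, we have $\hat D=D$.

*Completeness.* Take $T=\mathbb N$, define $I$ by (I), and let $J=\mathrm{Div}$. Then $(\hat R,\hat D)=(R,D)$. For Rule 0, Lem. II.2.2(a) supplies the numeral. For Rule $\infty$, let $\nu$ be the ordinal rank of $\to$ on the complement of Div, and let $\mathbb W$ be a limit ordinal above all ranks. ∎

## B Proofs of the Lower Bounds in Theorem II.1.2

Each graph below has a start node $\mathrm{in}(a)$ for every $a\in\Sigma$, and a sink $\hat b$ with $\mathrm{out}(\hat b)=b$ for every $b\in\Sigma$. It also has a node $\circlearrowleft$ whose only edge is a self-loop, and an edge $\mathrm{in}(a)\Rightarrow\ \circlearrowleft$ for every $a\in D$.

### B.1 Tolerance Is Necessary

We use a theorem of López-Escobar [19]. If a sentence of $L_{\infty\omega}$ has models in which a given relation is a well-order of arbitrarily large type, then it has a model in which that relation is not a well-order.

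Suppose $\Phi(R,D)$ and $\neg\Phi(R,D')$, where $D\subseteq D'$. Given a nonempty linear order $\Lambda$, add nodes $(a,l)$ for $a\in D'\setminus D$ and $l\in\Lambda$. Add the following edges:

- $\mathrm{in}(a)\Rightarrow\hat b$ and $(a,l)\Rightarrow\hat b$, whenever $R(a,b)$;
- $\mathrm{in}(a)\Rightarrow(a,l)$;
- $(a,l)\Rightarrow(a,l')$, whenever $l'<l$.

By totality, the only sinks are the nodes $\hat b$. The behavior of `G` is $(R,D)$ if $\Lambda$ is well-ordered, and $(R,D')$ otherwise.

Using fresh symbols for $\Lambda,R,D,D'$ and the naming of nodes, one first-order sentence $\gamma$ says that the graph has this shape and that $\neg\Phi(R,D')$.

Suppose a $\kappa$-method is complete. Each ordinal $\Lambda>0$ gives a true instance, which has a proof. There are only countably many verification conditions, so a single condition $V$ is used for arbitrarily large $\Lambda$. The statement $(\mathbb W,<)\cong\kappa$ is expressible in $L_{\infty\omega}$. Hence

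$$\gamma\ \wedge\ V\ \wedge\ (\mathbb W,<)\cong\kappa$$

has a model in which $\Lambda$ is not well-ordered. This model is a proof of a false instance, so the method is unsound.

A 0-method is also an $\omega$-method, so tolerance is necessary for 0-methods too. ∎

### B.2 Stability Is Necessary

Suppose $\Phi(R,D)$, and let $R_0\subseteq R_1\subseteq\cdots$ have union $R$, with $\neg\Phi(R_n,D[R_n])$ for all $n$. The *level* of a pair in $R$ is the least $j$ such that it belongs to $R_j$.

For $\delta:\mathbb N\to\mathbb N$, define a structure $M_\delta$ as follows. For each $(a,b)\in R$ of level $j$, add a path from $\mathrm{in}(a)$ to $\hat b$ with $\delta(j)$ fresh inner nodes. For every $\delta$, the behavior of `G` in $M_\delta$ is $(R,D)$.

**Claim.** Let $V$ be a verification condition of a sound 0-method, and fix $\delta(0),\dots,\delta(n)$. There is an $m$ such that $M_\delta$ has no expansion satisfying $V$ whenever $\delta(j)\ge m$ for all $j>n$.

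*Proof.* Otherwise, for each $m$, choose such a $\delta$ and an expansion $N_m\models V$. Add fresh symbols for $R$, $D$ and $R_n$. Let $N$ be a nonprincipal ultraproduct of the $N_m$, and mark its relations by $*$. By Łoś's theorem, $N\models V$. Put $k=1+\max_{j\le n}\delta(j)$. We compute the behavior of `G` in $N$.

- Fix $\ell\ge k$. For all $m\ge\ell$, a sink with output $b$ is reachable from $\mathrm{in}(a)$ within $\ell$ edges in $N_m$ exactly when $R_n(a,b)$. This is a first-order statement. Since $\ell$ is arbitrary, the input-output relation in $N$ is $R_n^*$.
- In every $N_m$, no path from $\mathrm{in}(a)$ has $k+1$ edges when $a\notin D[R_n]$. So inputs outside $D[R_n]^*$ do not diverge in $N$.
- In $N_m$, every $a\in D[R_n]$ starts a path with $m$ edges. For an input in $D[R_n]^*$, choose such paths in almost all factors. Their $i$-th nodes define, for $i\in\mathbb N$, an infinite path in $N$.

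The behavior in $N$ is thus the ultrapower of $(R_n,D[R_n])$, which falsifies $\Phi$. This contradicts soundness. ∎

Enumerate the verification conditions for `G` as $V_0,V_1,\dots$, with repetitions if necessary. Put $\delta(0)=0$. Given $\delta(0),\dots,\delta(n)$, let $m_n$ be supplied by the Claim for $V_n$, and put $\delta(n+1)=\max(\delta(n),m_n)$.

Then $\delta(j)\ge m_n$ for all $j>n$, so no expansion of $M_\delta$ satisfies any $V_n$. But $M_\delta$ gives a true instance. Hence the method is incomplete. With Th. II.2.3 and B.1, this proves Th. II.1.2. ∎

## C The Integer Urysohn Space

There is a countable metric space $\mathbb U$ with integer distances and the following *extension property* [7, 20]. If natural numbers $g_i$ and finitely many points $u_i$ satisfy

$$|g_i-g_j|\le d(u_i,u_j)\le g_i+g_j,$$

then some point $v$ has $d(u_i,v)=g_i$ for all $i$.

Consequently, an isometry into $\mathbb U$ from a finite subset of a countable integer metric space extends to the whole space. Also, $d$ is the path distance of the graph $E(u,v)\triangleq(d(u,v)=1)$, which is connected and has infinite diameter.

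Write $2\mathbb U$ for two disjoint copies of $\mathbb U$ at distance $\infty$. For $r\ge1$, put $d_r\triangleq\min(d,r)$. Below, $X$ and $X'$ range over $\{\mathbb U,2\mathbb U\}$.

**Lemma C.1 (Extension).** *Let $\bar u$ in $X$ and $\bar u'$ in $X'$ have the same $d_{2r}$-distances. For every $v\in X$ there is $v'\in X'$ such that $\bar uv$ and $\bar u'v'$ have the same $d_r$-distances.*

*Proof.* Let $Z=\{j\mid d(v,u_j)<r\}$. If $Z$ is empty, choose $v'$ at distance at least $r$ from all of $\bar u'$.

Otherwise, for $j,l\in Z$ we have

$$d(u'_j,u'_l)=d(u_j,u_l)\le d(v,u_j)+d(v,u_l)<2r.$$

So these points of $\bar u'$ lie in one copy of $\mathbb U$. For every $u'_i$ in that copy, put

$$g_i=\min_{j\in Z}\big(d(v,u_j)+d(u'_j,u'_i)\big).$$

The triangle inequality and the inequality above show that $g$ meets the hypothesis of the extension property. Let $v'$ realize it. Since $d_r$-distances agree on $\bar u$ and $\bar u'$,

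$$\min(r,g_i)=\min\Big(r,\ \min_{j\in Z}\big(d(v,u_j)+d(u_j,u_i)\big)\Big)=d_r(v,u_i).$$

If $u'_i$ lies in another copy, then $i\notin Z$, and both truncated distances equal $r$. ∎

**Lemma C.2 (Folding).** *Let $\bar u$ in $X$ and $\bar v$ in $\mathbb U$ be nonempty tuples with the same $d_r$-distances and with $d(v_i,v_j)\le d(u_i,u_j)$ for all $i,j$. Then some map $h:X\to\mathbb U$ preserves $d_r$ and sends $\bar u$ to $\bar v$.*

*Proof.* Choose an integer $N\ge r$ bounding all $d(v_i,v_j)$, and put

$$d'(p,q)=\min\Big(N,\ d(p,q),\ \min_{i,j}\big(d(p,u_i)+d(v_i,v_j)+d(u_j,q)\big)\Big).$$

Two consecutive shortcuts through $\bar v$ can be merged, since $d(u_j,u_k)\ge d(v_j,v_k)$. So $d'$ satisfies the triangle inequality. For the same reason, $d'(u_i,u_j)=d(v_i,v_j)$.

If a shortcut term is below $r$, then $d(v_i,v_j)=d(u_i,u_j)$, so that term is at least $d(p,q)$. Hence $\min(d',r)=d_r$, and in particular $d'$ is an integer metric. Extend $\bar u\mapsto\bar v$ to an isometric embedding of $(X,d')$ into $\mathbb U$. ∎

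## D Proofs for Definable Assertions

### D.1 Proof of Theorem II.3.2: Sufficiency

Assume the four premises of Sect. II.3. Premise 1 gives $R\subseteq\hat K$. Premise 2 gives $J=\mathrm{Div}$, hence $\hat D=D$. By premise 3 and well-founded induction, $K(c,b)$ implies $\mathrm{Reach}(c,b)$ outside $J$. Therefore $\mathrm{dom}(\hat K\setminus R)\subseteq D$.

By premise 4, the behavior $(\hat K,D)$ has an anchor contained in $R$. The definition of an anchor now gives $\Phi(R,D)$.

For completeness, take the formulas defining Reach and Div as $K$ and $J$. Lem. II.2.2(b) supplies the tuple, and $\ell$ is a bound on the lengths of finitely many runs. ∎

### D.2 Proof of Theorem II.3.2: Necessity

Suppose $\Phi$ is not anchored. By Lem. II.2.2(b), some countable behavior $(R,D)$ satisfies $\Phi$ and has no anchor. Infinitely many pairs of $R$ have their input in $D$, since otherwise those pairs would form an anchor. Enumerate them as $e_0,e_1,\dots$.

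*The structure $M$.* Start from the common part of the graphs in Appendix B. Add $\mathrm{in}(a)\Rightarrow\hat b$ whenever $R(a,b)$ and $a\notin D$.

For each $e_n=(a,b)$, add a *maze*: a copy of $\mathbb U$ with an entry and an exit at distance $n+1$. Its edges are:

- the edges of $E$, in both directions;
- an edge from $\mathrm{in}(a)$ to the entry, and an edge from the exit to $\hat b$;
- an edge from every maze node to $\circlearrowleft$.

Put $\mathrm{out}(u)=b$ throughout this maze. Use $\circlearrowleft$ as default successor wherever it is a successor. The behavior of `G` in $M$ is $(R,D)$.

Reach and Div are definable in $M$. Indeed, $\circlearrowleft$ is the only node with a self-loop, and a node diverges exactly when it has an edge to $\circlearrowleft$. A sink or maze node $u$ reaches exactly the output $\mathrm{out}(u)$. A start node reaches the outputs of its successors other than $\circlearrowleft$. The code of `G` between loop tests is straight-line, so these definitions extend to all configurations.

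A Cook complete method therefore has a proof $(\theta,\psi_1,\dots,\psi_m)$ in $M$. Replace function symbols by their graphs. Let $q$ bound the quantifier ranks of the resulting formulas, and put $r=2^{q+1}$.

*The structure $M'$.* The set $\{e_0,\dots,e_{r-1}\}$ is not an anchor. So some $R'\subseteq R$ contains it and satisfies $\mathrm{dom}(R\setminus R')\subseteq D$ and $\neg\Phi(R',D)$.

Obtain $M'$ from $M$ by replacing the maze of each pair in $R\setminus R'$ by $2\mathbb U$, with entry and exit in different copies. The behavior of `G` in $M'$ is $(R',D)$, so this instance is false. We show that the proof remains valid in $M'$.

*Transfer.* Call a tuple of $M$ and a tuple of $M'$ *$s$-similar* if both conditions below hold.

- Corresponding components are the same non-maze element, or lie in the mazes of the same pair.
- In every maze, the $d_s$-distances among the components, the entry and the exit agree.

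Tuples that are 2-similar satisfy the same atomic formulas. By Lem. C.1, $2s$-similar tuples can be extended by any element on either side to $s$-similar tuples. By induction on formulas, $r$-similar tuples satisfy the same formulas of quantifier rank at most $q$.

Every replaced maze had its entry and exit at distance at least $r$. So the empty tuples are $r$-similar, and $M'\models\theta$.

By Lem. C.2, each replaced maze maps into the original one, preserving $d_r$, the entry and the exit. Extend these maps by the identity to $h:M'\to M$. Every tuple is $r$-similar to its image. An infinite $\psi_i$-chain in $M'$ would therefore map to an infinite $\psi_i$-chain in $M$, and there is none.

So the false instance has a proof, and the method is unsound. ∎

### D.3 Proof of Theorem II.4.1

Let $M=(\mathbb U,E,o)$ and $M'=(2\mathbb U,E,o)$, with $o$ in the first copy. We include $o$ as the first component of every tuple. By Lem. C.1 and induction on formulas:

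$(\ast)$ Tuples of $M$ or $M'$ with the same $d_{2^{q+1}}$-distances satisfy the same formulas of quantifier rank at most $q$.

*Decidability.* We evaluate formulas recursively on distance matrices. Consider $\exists v\,\varphi(\bar u,v)$, where $\varphi$ has rank $q$. Put $N=2^{q+1}+\mathrm{diam}(\bar u)$. Capping the distances from a witness to $\bar u$ at $N$ gives a vector that the extension property realizes. By $(\ast)$, the resulting point is again a witness. So it suffices to try the finitely many realizable distance vectors bounded by $N$.

*Expressiveness.* Fix a program and a control point. Let $Z$ be the set of tuples satisfying Reach, or Div, at that point. A map $\mathbb U\to\mathbb U$ that fixes $o$ and preserves $d_2$ preserves the truth value of every test. It therefore maps finite runs to finite runs and infinite runs to infinite runs, and so preserves $Z$.

By Lem. C.2, if $\bar u\in Z$, and $\bar v$ has the same $d_2$-distances and no larger distances, then $\bar v\in Z$.

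Fix one of the finitely many $d_2$-matrices, and consider the tuples having it. By Dickson's lemma, the distance matrices of those outside $Z$ have finitely many minimal elements. Such a tuple lies outside $Z$ exactly when its distance matrix dominates one of them. Each condition $d(u,v)\ge n$ is first-order in $E$. Hence $Z$ is definable.

*Unprovability.* Take any definable proof in $M$, and let $q$ bound its quantifier ranks. Its sentence holds in $M'$ by $(\ast)$. By Lem. C.2, some $h:M'\to M$ fixes $o$ and preserves $d_{2^{q+1}}$. By $(\ast)$, it maps infinite chains of the listed relations to infinite chains. So the proof is also a proof in $M'$.

All three instances are true in $M$, where `Walk` can take any input to any output. All three are false in $M'$:

- the second copy is not reachable from $o$;
- $o$ is not reachable from the second copy;
- an input $a\ne o$ in the first copy can output $o$, while an $L$-related input in the second copy cannot.

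No sound definable method can therefore prove them in $M$. ∎

## E Related Work

The view of logics as abstractions, the natural semantics with $\bot$, and the proposal to compare logics by their induction principles come from Cousot [10]. Verscht and Kaminski [22] give another taxonomy. Dardinier and Müller [13] and Cousot and Wang [12] give complete hyper logics with assertions on sets of states or of semantics. These works establish that particular rules suffice. To our knowledge, the equivalences in Th. II.1.2 and II.3.2 and the counterexample in Th. II.4.1 are new.

The closest lower bounds concern termination. Apt [3] uses nonstandard models to show that total correctness has no sound and Cook complete system with only first-order side conditions. Our definable methods also allow well-foundedness conditions, and assume that Div is definable. This restores completeness for total correctness but not for incorrectness. Apt and Plotkin [4] show that countable nondeterminism requires transfinite variants, and Appendix B.1 extends that phenomenon to every intolerant specification. For trace properties, Alpern and Schneider [1] relate safety to invariants and liveness to well-foundedness.

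Nonstandard time in program logics goes back to Andréka, Németi and Sain [2]; see also the recent work of Cousot [11]. Wand [23] showed that Hoare logic can be incomplete without expressiveness. Lipton [18] and Clarke, German and Halpern [8] study expressive structures through a dichotomy between arithmetic and finiteness. The graph of Th. II.4.1 shows a different behavior under unbounded choice: its theory is decidable, yet its loops cannot be replaced by bounded unrollings.

The Claim in A.2 is a standard use of resplendence [6]. The Urysohn graph is classical [7, 20]. The use of Dickson's lemma in D.3 follows the pattern of well-structured transition systems [15].
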